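\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\pt}{[\mathrm{pt}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
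\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Connectedness of Moduli of Sheaves on Fano Threefolds]{Connectedness of Moduli of Rank Two Semistable Sheaves with $c_3\le0$ on Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex Fano threefold of index at least two whose Picard group has a very ample generator. Thus $X$ is the projective space, the quadric, a cubic, an intersection of two quadrics, or the threefold of degree five. We prove that the Gieseker--Maruyama moduli scheme of rank two semistable sheaves on $X$ is connected for all $c_1$, $c_2$ and all $c_3\le0$. This includes every rank two moduli scheme that contains a vector bundle. The main step is a bend-and-break theorem, valid for every $c_3$: above the minimal value of $c_2$, no connected component consists of reflexive sheaves. We also prove that the Hilbert scheme of $X$ with Hilbert polynomial $et+n$ is connected for $n\ge e$. No automorphisms of $X$ are used.
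\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1966 R.~Hartshorne proved in \cite{H66} that the Hilbert schemes of a projective space are connected. For $\PP^3$ this gives the connectedness of all moduli spaces of torsion-free sheaves of rank one. The proof moves subschemes by projective transformations, and so it does not apply to threefolds with a finite automorphism group. In rank two the number of irreducible components of the Gieseker--Maruyama schemes is unbounded, already for vector bundles on $\PP^3$ (L.~Ein \cite{Ein}, 1988). Whether the components of such a scheme are always joined to one another is a basic open question; see the introduction of \cite{ABJR}.

So far the answer has been obtained for special Chern classes, where the sheaves can be described explicitly. On $\PP^3$ connectedness was proved for $c_2=2$ by M.~Jardim, D.~Markushevich and A.~S.~Tikhomirov \cite{JMT} in 2017 and by C.~Almeida, M.~Jardim and A.~S.~Tikhomirov \cite{AJT} in 2022. It is also known for maximal $c_3$ (B.~Schmidt \cite{Sch}), for $c_1=-1$ and the next value of $c_3$ \cite{AJO}, and for $(c_1,c_2)=(-1,1)$ \cite{ABJR}. On a cubic threefold S.~Druel \cite{D} described the scheme with $(c_1,c_2,c_3)=(0,2,0)$. A.~S.~Tikhomirov and D.~A.~Vassiliev \cite{TV} constructed infinite series of components on four rational Fano threefolds, and showed that on the quadric the schemes with maximal $c_3\ge0$ are irreducible. Sheaves with maximal $c_3$ on the threefold of degree five were studied in \cite{V}.

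We work with the four threefolds $X_1,X_2,X_4,X_5$ of \cite{TV} together with the smooth cubic $X_3$; they are listed in the Notation below. These are all the Fano threefolds of index at least two whose Picard group is generated by a very ample class. The main result of the paper is the following (see Theorems \ref{thm odd} and \ref{thm even}). An empty scheme is regarded as connected.

\vspace{2mm}
\textbf{Theorem 1.}
\textit{Let $X$ be one of the threefolds $X_1,\dots,X_5$. The moduli scheme $M_X(2;c_1,c_2,c_3)$ is connected for all $c_1$, $c_2$ and all $c_3\le0$.}
\vspace{2mm}

A vector bundle of rank two has $c_3=0$. Hence any two stable rank two bundles on $X$ with the same Chern classes are joined by a chain of deformations through semistable sheaves. In a moduli scheme containing the instanton bundles of A.~Kuznetsov \cite{K} and D.~Faenzi \cite{F}, every component is therefore linked to the instantons. The threefolds $X_3$ and $X_4$ have finite automorphism groups, and $X_3$ is irrational. The statement is false in index one (Remark \ref{index one}).

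We do not settle the case $c_3>0$. The main ingredient of the proof, however, holds for every $c_3$ (see Theorem \ref{thm break}). Put $e_0=1$ for $X_1,X_2$ and $e_0=2$ for $X_3,X_4,X_5$.

\vspace{2mm}
\textbf{Theorem 2.}
\textit{Let $c_1=0$ and $c_2>0$, or $c_1=-1$ and $c_2>e_0$. For any $c_3$, every connected component of $M_X(2;c_1,c_2,c_3)$ contains a non-reflexive sheaf.}
\vspace{2mm}

The idea of forcing a degeneration by restriction to a divisor and elementary transformations along it comes from K.~O'Grady's work on surfaces \cite{OG}. On a threefold the moduli schemes may be obstructed and of excessive dimension, and a dimension count leaves one case untreated. In that case we show that the sheaves with the most unstable hyperplane section degenerate to direct sums of rank one sheaves. Grothendieck's connectedness theorem, applied to the deformation space of such an unstable direct sum, then gives a contradiction.

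The second ingredient is Theorem \ref{thm line}. It says that for $c_3\le0$ a line can be split off from any one-dimensional singularity, which allows an induction on $c_2$. Elementary transformations along points and curves were used to link components in \cite{JMT,AJT}. We use them in the generically surjective form familiar from stable pairs \cite{PT}. The same method gives an analogue of Hartshorne's theorem (Theorem \ref{thm hilb}), which is needed for $c_1=0$.

\vspace{2mm}
\textbf{Theorem 3.}
\textit{For $n\ge e\ge0$ the Hilbert scheme of subschemes of $X$ with Hilbert polynomial $et+n$ is connected.}
\vspace{2mm}

The paper is arranged as follows. Section 2 collects known results and some lemmas on complete families of curves. Theorem 2 is proved in section 3. In section 4 we split off a line, and in section 5 we deduce Theorems 3 and 1.

\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
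$\C$ & base field\\
$X_1,\ X_2,\ X_3$ & $\PP^3$, a smooth quadric in $\PP^4$, a smooth cubic in $\PP^4$\\
$X_4$ & a smooth complete intersection of type $(2,2)$ in $\PP^5$\\
$X_5$ & a smooth three-dimensional linear section of $\mathrm{Gr}(2,5)$\\
$X$, $H$ & one of the threefolds $X_d$ and its hyperplane class, $H^3=d$\\
$i$ & the index, $-K_X=iH$; it equals $4,3,2,2,2$ for $d=1,\dots,5$\\
$S$ & a fixed smooth hyperplane section of $X$\\
$S^{[z]}$ & the Hilbert scheme of $z$ points on $S$\\
$c_1,c_2,c_3$ & Chern classes, regarded as integers\\
$\Delta$ & the discriminant $4c_2-dc_1^2$ of a rank two sheaf\\
$M_X(v)$ & the moduli scheme of semistable sheaves with $\ch=v$,\\
& also written $M_X(r;c_1,c_2,c_3)$\\
$\Hilb(e,n)$ & the Hilbert scheme of $X$ for the polynomial $et+n$\\
CM curve & a subscheme $C$ with $\OO_C$ pure of dimension one
\end{tabular}
\end{center}

\section{Preliminaries}

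Our general reference is \cite{HL}. Twisting does not change $c_3$ of a rank two sheaf, and we normalize so that $c_1\in\{-1,0\}$. If $E$ and $F$ have rank two and $\ch E=\ch F-\ch Q$, where $Q$ has dimension $\le1$ and degree $k$, then
\begin{equation}\label{chern}
c_2(E)=c_2(F)+k,\qquad c_3(E)=c_3(F)+(c_1+i)k-2\chi(Q).
\end{equation}

\begin{proposition}\label{known}
(i) A reflexive sheaf of rank two has $c_3\ge0$ \cite[Prop.~2.6]{H80}.

(ii) A $\mu$-semistable sheaf of rank two has $\Delta\ge0$. Since $X$ is simply connected, a $\mu$-stable one has $\Delta>0$ \cite{BS}. The class $c_3$ is bounded above on $\mu$-semistable sheaves with given rank, $c_1$ and $c_2$ \cite[Thm.~4.4]{La}.

(iii) The base of the miniversal deformation of a sheaf $E$ is given by $\ext^2(E,E)$ equations in $\ext^1(E,E)$ variables. The scheme $\Hilb(e,n)$ is the moduli scheme of the corresponding ideal sheaves \cite[Lem.~B.5.6]{KPS}, so all its components have dimension $\ge ie$.

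(iv) The scheme of lines $\Hilb(1,1)$ is irreducible, and a general line misses any given curve in $X$. For $i=2$ the scheme of conics $\Hilb(2,1)$ is irreducible \cite[\S2]{KPS}.
\end{proposition}

\begin{proposition}[{\cite[Main Theorem and Thm.~5.10]{GT}}]\label{GT}
Let $\EE$ be a flat family of $\mu$-stable reflexive rank two sheaves on $X$ with a smooth projective base $T$. If the modular morphism of $T$ is generically finite onto its image, then the class
$$\theta=pr_{T*}\big((4c_2(\EE)-c_1(\EE)^2)\cdot H^2\big)$$
is nef and big.
\end{proposition}

Indeed, by Grothendieck--Riemann--Roch $\theta$ is a positive multiple of the determinant class of \cite{GT}. That class is semiample and separates non-isomorphic $\mu$-stable reflexive sheaves.

\begin{proposition}[{Grothendieck \cite[Exp.~XIII, Thm.~2.1]{SGA}}]\label{Groth}
If the scheme $\Spec\C[[x_1,\dots,x_n]]/(f_1,\dots,f_r)$ is a union of two proper closed subsets, then their intersection has dimension $\ge n-r-1$.
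\end{proposition}

An \emph{arc} is a smooth pointed curve $(T,0)$, which we freely shrink and replace by finite covers. The letter $t$ denotes its general point. A family of semistable sheaves over $T\smallsetminus0$ has a semistable flat limit. By semicontinuity, any two flat limits of the same family have a non-zero morphism from one to the other.

\begin{lemma}\label{linear}
(i) Let $K$ be a perfect complex on a connected scheme $Y$. Suppose that $H^{<0}(K_y)=0$ and $H^0(K_y)\ne0$ for all $y\in Y$. Then the projective spaces $\PP(H^0(K_y))$ form a connected family.

(ii) Let $E$ be a torsion-free sheaf on $X$ or on an integral projective curve. Its subsheaves of a given finite colength form a connected family.
\end{lemma}

\begin{proof}
In (i) the complex is locally $K^0\to K^1\to\cdots$, and the family is closed in $\PP(K^0)$. So it is proper over $Y$ with non-empty connected fibres. In (ii) (cf.\ \cite[\S3]{ABJR}) the scheme of chains $E\supset E_1\supset\dots\supset E_n$ with quotients of length one is a tower of proper morphisms with non-empty connected fibres.
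\end{proof}

We shall apply (i) to spaces $\Hom$, and to spaces $\Ext^1$ when $\Hom$ vanishes. If $Y$ is a moduli scheme without a universal family, one works on the Quot scheme covering it.

The surface $S$ is a plane, a quadric, or a del Pezzo surface of degree $d=3,4,5$. Every effective divisor on it is linearly equivalent to a sum of lines. If $S\ne\PP^2$, we fix a fibration $S\to\PP^1$ in rational curves and denote the class of a fibre by $f$. For $S=\PP^2$ we put $f=H$.

A smooth complete curve $T\to S^{[z']}\times S^{[z'']}$ defines two subschemes of $S\times T$. Let $\Gamma_T\in\Pic S$ be the direct image of the sum of their cycles. This is the class of the curve swept out by the points.

\begin{lemma}\label{sweep}
Let $i=2$, and let $\Psi\subset S^{[z']}\times S^{[z'']}$ be a closed subset such that $\Gamma_T\in\mathbb QH$ for all curves $T\to\Psi$. Then $\dim\Psi\le z'+z''$.
\end{lemma}

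\begin{proof}
We may assume that $\Psi$ is irreducible. Let $r$ be the sum of the cardinalities of the two supports at its general point. Let $\Psi'$ be its image in $\mathrm{Sym}^{z'}S\times\mathrm{Sym}^{z''}S$. By \cite{Br}, a general fibre of $\Psi\to\Psi'$ has dimension $\le z'+z''-r$. The image of $\Psi'$ in $\mathrm{Sym}^{z'}\PP^1\times\mathrm{Sym}^{z''}\PP^1$ has dimension $\le r$. A curve $T\to\Psi$ contracted in this product has $\Gamma_Tf=0$. Then $\Gamma_T=0$, so $T$ is already contracted in $\Psi'$. Hence $\dim\Psi'\le r$.
\end{proof}

\begin{lemma}\label{complete}
Let $e\ge1$, and let $\Phi\subset\Hilb(e,n)$ be a closed subset consisting of CM curves with no component in $S$. Then $\dim\Phi\le2e$ and $\dim\Phi<ie$.
\end{lemma}

\begin{proof}
We show that $C\mapsto C\cap S$ is a finite morphism $\Phi\to S^{[e]}$. Let $\CC\subset X\times T$ be the family over a complete curve $T$ mapping to a fibre. The union of the curves $C_t$ meets the ample divisor $S$ in a finite set, so it is one-dimensional. Hence all $C_t$ lie in a fixed one-dimensional scheme $Y$.

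Since $\CC\cap(S\times T)$ is a constant family, the number $q=\deg Rpr_{T*}\OO_\CC(m)$ does not depend on $m$. For $m\ll0$ we have $H^0(\OO_{C_t}(m))=0$, and the bundle $R^1pr_{T*}\OO_\CC(m)$ is a quotient of $H^1(\OO_Y(m))\otimes\OO_T$. So $q\le0$. For $m\gg0$ the number $q$ is the degree of $T$ in Grothendieck's embedding of the Hilbert scheme. Thus $T\to\Phi$ is constant.

This gives $\dim\Phi\le2e$. For any curve $T\to\Phi$ the class $\Gamma_T$ is the restriction of a divisor class on $X$. So for $i=2$ Lemma \ref{sweep} gives $\dim\Phi\le e$.
\end{proof}

\begin{lemma}\label{curves break}
For $e\ge2$ every connected component of $\Hilb(e,n)$ contains a non-integral scheme.
\end{lemma}

\begin{proof}
Suppose that all its members are integral. By Proposition \ref{known}(iii) and Lemma \ref{complete}, one of them lies in $S$. Its linear system on $S$ contains a sum of $e$ lines, a contradiction.
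\end{proof}

\section{Degeneration of stable reflexive sheaves of rank two}

Consider the non-split exact triples
\begin{equation}\label{serre}
0\to\OO_X(-1)\to E\to\II_Y\to0,\qquad Y\in\Hilb(e,n).
\end{equation}
They are classified by $H^1(\OO_Y(1-i))^\vee$. The sheaf $E$ is $\mu$-stable. Indeed, a rank one subsheaf with $c_1\ge0$ would split the triple outside a curve, and the retraction to $\OO_X(-1)$ would extend to $X$. We call $E$ \emph{minimal} if $(e,n)=(e_0,1)$. The minimal sheaves have $c_2=e_0$. They form a connected family by Proposition \ref{known}(iv) and Lemma \ref{linear}.

\begin{theorem}\label{thm break}
Let $N$ be a connected component of $M_X(2;c_1,c_2,c_3)$ consisting of $\mu$-stable reflexive sheaves. Then $c_1=-1$, $c_2=e_0$, and $N$ contains the minimal sheaves.
\end{theorem}

This implies Theorem 2, because a semistable reflexive sheaf with $c_1=-1$, or with $c_1=0$ and $c_2>0$, is $\mu$-stable. The proof is preceded by Lemmas \ref{start}--\ref{vertex}.

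For $[E]\in N$ the sheaf $G=E|_S$ is torsion-free. For a rank one subsheaf $A\subset G$ put $D(A)=2c_1(A)-c_1H\in\Pic S$.

\begin{lemma}\label{start}
There are $[E]\in N$ and $A\subset E|_S$ with $D(A)f\ge0$.
\end{lemma}

\begin{proof}
If $S\ne\PP^2$, extend the larger summand of $G$ on the generic fibre of $S\to\PP^1$. If $S=\PP^2$ and the lemma fails, all the sheaves $G$ are $\mu$-stable. Their moduli space has dimension $\Delta-3$, while $\dim N\ge1-\chi(E,E)=2\Delta-3$. So $G$ is constant along a complete curve in $N$. On this curve $\theta=0$, contrary to Proposition \ref{GT}.
\end{proof}

Among all classes $D(A)$ with $D(A)f\ge0$, for all $[E]\in N$, fix a class $D$ of maximal degree $DH$. Let $z_A$ be the minimal length of $A^{\vee\vee}/A$ over all pairs $(E,A)$ with $D(A)=D$. The pairs with these invariants form a projective scheme $\bQ$, a relative Quot scheme over $N$. By the choice of $D$ and $z_A$, each of them gives an exact triple
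$$0\to A\to G\to B\to0$$
with $B$ torsion-free. Write $A=\II_{Z_A}\otimes A^{\vee\vee}$ and $B=\II_{Z_B}\otimes B^{\vee\vee}$. Let $z_B$ be the length of $Z_B$, and let $\rho:\bQ\to S^{[z_A]}\times S^{[z_B]}$ be the resulting morphism. Put
\begin{equation}\label{numbers}
z=z_A+z_B,\qquad x=\chi_S(B,A)=\chi(\OO_S(D))-z,\qquad w=-x-1+\tfrac{i-2}2\Delta.
\end{equation}
Note that $\Delta=4z-D^2$.

The sheaf $E^-=\ker(E\to B)$ is reflexive. With $V=E^-(1)|_S\otimes B^\vee$ we have exact triples
\begin{equation}\label{V}
0\to B\xrightarrow{\beta}E^-(1)|_S\to A(1)\to0,\qquad 0\to\II_{Z_B}\to V\to\II_{Z_A}(D+H)\to0.
\end{equation}
The sheaf $E$ is the preimage of $\beta(B)$ in $E^-(1)$. Our aim is to find a section of $V$ vanishing along a curve, and to use it in place of $\beta$.

\begin{lemma}\label{dim}
Every irreducible component of $\bQ$ has dimension at least
$$1-\chi(E,E)+\chi_S(A,B)=2z+w.$$
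\end{lemma}

\begin{proof}
Small deformations of the triple $(E^-,B,\beta)$ again define points of $\bQ$. Since $E(-1)\subset E^-\subset E$ and $i\ge2$, the stability of $E$ gives $\Hom(E^-,E^-(-i))=0$. Thus $\Ext^3(E^-,E^-)=0$. Serre duality, \eqref{V} and $Df\ge0$ give $\Ext^2_S(B,E^-(1)|_S)=0$. So the triples depend on at least
$$\ext^1(E^-,E^-)-\ext^2(E^-,E^-)+2z_B+\chi_S(B,E^-(1)|_S)$$
parameters. Isomorphisms account for $\hom(E^-,E^-)$ of them. The dimension is therefore at least $-\chi(E^-,E^-)+2z_B+\chi_S(B,E^-(1)|_S)$. Bilinearity of $\chi$ gives
$$\chi(E,E)=\chi(E^-,E^-)+\chi_S(A,B)+\chi_S(B,B)-\chi_S(B,E^-(1)|_S),$$
and $\chi_S(B,B)=1-2z_B$. This yields the stated bound. Its second form follows from
$$\chi(E,E)=\chi_S(G,G)+\chi(E,E(-1))=2-2z+\chi_S(A,B)+x-\tfrac{i-2}2\Delta.\qedhere$$
\end{proof}

Let $T\to\bQ$ be a morphism from a smooth projective variety. After a generically finite base change there is a family $\EE$ over $T$. The hulls of the subsheaf and of the quotient of $\EE|_{S\times T}$ are $A^{\vee\vee}\boxtimes\LL_A$ and $B^{\vee\vee}\boxtimes\LL_B$, where $\LL_A,\LL_B\in\Pic T$. Put $\LL=\LL_A\otimes\LL_B^{-1}$. If $T$ is a curve, we compute the component of $4c_2(\EE)-c_1(\EE)^2$ in $H^2(S)\otimes H^2(T)$ in two ways. Since $H^2(X,\mathbb Q)=\mathbb QH$, this gives
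\begin{equation}\label{mixed}
4\Gamma_T-2(\deg\LL)D=\tfrac1d(\deg\theta)H.
\end{equation}

\begin{lemma}\label{numerical}
Suppose that $D$ is not a positive multiple of $H$, or that $w\le1$. Then $H^0(V(-\ell))\ne0$ for some line $\ell\subset S$.
\end{lemma}

\begin{proof}
We first prove the following claim.

\emph{If $D$ is not a positive multiple of $H$, then $w\le1$. If moreover $i=2$, then $x\ge0$ or $(x,z)=(-1,0)$.}

Let $D\notin\mathbb QH$. For a curve $T$ in a fibre of $\rho$, formula \eqref{mixed} gives $\deg\LL=\deg\theta=0$. By Proposition \ref{GT} we may take $\EE=E\boxtimes\OO_T$. Then $\deg\LL_A=0$, so the map $T\to\PP(\Hom(A,G))$ is constant. Hence $\rho$ is finite, and $w\le0$ by Lemma \ref{dim}. For $i=2$ this means $x\ge-1$, and if $x=-1$ then $\rho$ is surjective. If in addition $z>0$, we can move one of the points along any curve in $S$. By \eqref{mixed}, the classes $D$ and $H$ then span $\Pic S\otimes\mathbb Q$, which is absurd.

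The other possibility is $D=0$, since $Df\ge0$. Then $z=c_2>0$ and $x=1-z$. By \eqref{mixed}, each fibre of $\rho$ has finite image in $N$. As $\hom(A,G)\le2$, the fibres have dimension $\le1$, so $w\le1$. For $i=2$, formula \eqref{mixed} and Lemmas \ref{sweep} and \ref{dim} give $3z-2\le\dim\bQ\le z+1$. So $z=1$ and $x=0$. The claim is proved, and in all cases $w\le1$.

For a line $\ell$ put $R=H-\ell$. From \eqref{V} and $Df\ge0$ we get $H^2(V(-\ell))=0$ and
$$\chi(V(-\ell))=x+DR+\tfrac12R(R-K_S).$$
It suffices to make this number positive.

If $i=4$, it equals $x\ge\Delta-2\ge1$.

If $i=3$, take $R=f$. The number is $x+Df+1$, where $x\ge\frac12\Delta-2$. It is positive for $\Delta\ge4$. In the remaining case $\Delta=2$ we have $c_1=-1$, so $Df$ is odd and the number is again positive.

Let $i=2$, and put $P=D+H$. Then
$$\chi(V(-\ell))=x+PR-1,\qquad P^2=4(x-1)+\Delta+d,\qquad\Delta+d\ge4c_2\ge4.$$
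The sum of all lines on $S$ is proportional to $H$. So if $PH\ge0$, some line satisfies $PR\ge(1-\frac1d)PH\ge\frac23PH$. There are three cases.

(a) $D=jH$ with $j\ge1$. Then $x\ge-2$ and $PR=(j+1)(d-1)\ge4$.

(b) $x\ge0$. Then $P^2\ge0$ and $Pf>0$, so $PH>0$. If $PH=1$, the Hodge index theorem gives $P^2=0$, contrary to $P^2\equiv PH\pmod2$. So $PH\ge2$, and $PR\ge2$ for some line.

(c) $x=-1$ and $z=0$. Then $D^2=-\Delta$ and $DH=\Delta-4$. If $c_2\ge2$, then $PH\ge4$, and $PR\ge3$ for some line. If $c_2=1$, the class $L=c_1(A)$ satisfies $L(c_1H-L)=1$, and also $LH=0$ when $c_1=0$. For both values of $c_1$ the number $L^2+LH$ is then odd, which is impossible.
\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{hard}
D=jH,\qquad j\ge1,\qquad w\ge2.
\end{equation}
Thus $A=\II_{Z_A}(a)$ and $B=\II_{Z_B}(b)$, where $a+b=c_1$ and $a-b=j$.

\begin{lemma}\label{global}
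Under the assumption \eqref{hard} we have $z_B=0$. For every point of $\bQ$ there is an exact triple
\begin{equation}\label{ext}
0\to\OO_X(b)\to E\to\II_C(a)\to0
\end{equation}
whose restriction to $S$ splits. Here $C$ is a CM curve of degree $z\ge1$ with no component in $S$.
\end{lemma}

\begin{proof}
Take an irreducible component of the fibre of $\rho$ through the given point. By Lemma \ref{dim} it has dimension $\ge2$. Let $T$ be a smooth generically finite cover of it carrying a family $\EE$, normalized by $\LL_B=\OO_T$. The subsheaf $A\subset G$ is the maximal destabilizing one, so $T\to N$ is generically finite onto its image. By \eqref{mixed} and Proposition \ref{GT}, the bundle $\LL^{-1}$ is nef and big. The Kawamata--Viehweg theorem gives $H^0(\LL)=H^1(\LL)=0$. By the K\"unneth formula,
$$\Ext^1_{S\times T}(B\boxtimes\OO_T,\,A(-n)\boxtimes\LL)=0\quad\text{for all }n.$$

We construct flat families $\EE=\EE^0\supset\EE^1\supset\cdots$ of reflexive sheaves with
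$$\EE^n|_{S\times T}\cong(A(-n)\boxtimes\LL)\oplus(B\boxtimes\OO_T).$$
For $n=0$ this splitting follows from the above vanishing. Let $\EE^{n+1}$ be the kernel of the projection $\EE^n\to A(-n)\boxtimes\LL$. Its restriction to $S\times T$ has the subsheaf $A(-n-1)\boxtimes\LL$ with quotient $B\boxtimes\OO_T$, so it splits again.

Fix $n>j+2z$, and let $E^n\subset E$ be the fibre at the given point. Its discriminant is $4z-(n-j)^2d<0$. So it has a saturated subsheaf $\OO_X(m)$ with $2m>a+b-n$. In particular, $m-(a-n)>z$. On $S$ this subsheaf therefore maps to zero in $A(-n)$ and non-trivially to $B$. Hence $m\le b$. On the other hand,
$$0\le c_2(E^n(-m))=z+(a-n-m)(b-m)d,$$
which forces $m=b$. So $B=\OO_S(b)$, and the morphism $\OO_X(b)\to E$ splits $G\to B$. It has no zeros on $S$, so its cokernel is torsion-free. This gives \eqref{ext} with $\II_C|_S=\II_{Z_A}$. The curve $C$ is CM because $E$ is reflexive, and it is non-empty because $E$ is stable.
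\end{proof}

\begin{lemma}\label{vertex}
Under the assumption \eqref{hard} we have $H^0(V(-1))\ne0$ at some point of $\bQ$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{V}, we then have $H^0(\II_{Z_A}(j))=0$ at all points of $\bQ$. Hence $H^0(\II_C(j))=0$ and $h^0(E(-b))=1$.

\emph{Step 1: the curves $C$ and the extension classes.} Along an arc in $\bQ$ the unique sections of $E(-b)$ form a family. Their cokernels form a flat family of sheaves $\II_C(a)$. Therefore the curves $C$ arising from $\bQ$ form a closed subset $\Phi$ of a Hilbert scheme. By Lemma \ref{complete},
\begin{equation}\label{Phi}
\dim\Phi\le2z,\qquad\dim\Phi<iz.
\end{equation}

Fix $C\in\Phi$. Let $\Sigma\subset\Ext^1(\II_C(a),\OO_X(b))$ be the subspace of extensions that split on $S$. We claim that $E_\sigma$ lies in $N$ for every non-zero $\sigma\in\Sigma$. This holds on a non-empty open subset of $\PP(\Sigma)$, and there the splitting defines a point of $\bQ$. Take an arc $[\sigma_t]$ in this open subset with limit $[\sigma_0]$. Its limit in the projective scheme $\bQ$ is, as we have just seen, a non-split extension \eqref{ext} with the same curve $C$. Its class is $[\sigma_0]$, and the claim follows.

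\emph{Step 2: deformations of the split extension.} Put $E_0=\OO_X(b)\oplus\II_C(a)$. Then $\hom(E_0,E_0)=2$ and $\Ext^3(E_0,E_0)=0$. Let $\FF$ be the miniversal deformation of $E_0$, over the spectrum of a complete local ring. Consider in its base the loci
$$U=\{u\mid\Hom(\FF_u|_S,B)\ne0\},\qquad U^-=\{u\mid\Hom(\FF_u,\OO_X(b))\ne0\},$$
$$U^0=\{u\mid\Hom(\OO_X(b),\FF_u)\ne0\}.$$
At the closed point each of these three spaces $\Hom$ is one-dimensional. So each locus is the zero set of the first differential of a minimal complex $\OO\to\OO^{\oplus s}\to\cdots$, where $s$ is the corresponding $\ext^1$. The non-zero morphism extends over this zero set. In particular, $U^-\subset U$.

For $U$ we have $s=\ext^1_S(A,B)=-\chi_S(A,B)$, because $\Hom(A,B)=0$ and $\Ext_S^2(A,B)=H^0(\II_{Z_A}(j+1-i))^\vee=0$. So for $U$ the number of variables minus the number of equations is
\begin{equation}\label{excess}
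2-\chi(E,E)+\chi_S(A,B)=2z+w+1.
\end{equation}
Let $U^+$ be the union of the irreducible components of $U$ not contained in $U^-$. The family $E_{t\sigma}$, where $0\ne\sigma\in\Sigma$, shows that $U^-\ne U$.

\emph{Step 3: the general sheaves of $U^+$ come from $\bQ$.} In a component of $U^+$ choose a morphism from $\Spec\C[[t]]$ that sends the closed point to the closed point and whose image is not contained in $U^-$. Pull $\FF$ back along it. There is a largest $n$ such that the projection $E_0\to\OO_X(b)$ lifts to an epimorphism $\FF\to\OO_X(b)\otimes\C[t]/(t^n)$. Let $\FF'$ be its kernel. The special fibre of $\FF'$ is an extension $E_\sigma$ of the form \eqref{ext}.

We have $\sigma\ne0$, since a splitting would give a lifting modulo $t^{n+1}$. By semicontinuity $\Hom(E_\sigma|_S,B)\ne0$. Since $\Hom(A,B)=0$, this means that $\sigma\in\Sigma$. By Step 1 the sheaf $E_\sigma$ lies in $N$. Hence so does the sheaf $\FF_\eta$ at the generic point $\eta$ of our component.

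By the choice of $D$ and $z_A$, a non-zero morphism $\FF_\eta|_S\to B$ is surjective, so it defines a point of $\bQ$. Lemma \ref{global} now gives $U^+\subset U^0$. Over $U^0$ the cokernel of $\OO_X(b)\to\FF$ is a flat deformation of $\II_C(a)$. It defines a morphism from $U^0$ to the Hilbert scheme, and this morphism maps $U^+$ into $\Phi$.

\emph{Step 4: the contradiction.} Over $U^+\cap U^-$ the composition $\OO_X(b)\to\FF\to\OO_X(b)$ is invertible. So there $\FF$ is a family of sheaves $\OO_X(b)\oplus\II_{C'}(a)$ with $C'\in\Phi$. By miniversality, the morphism from $(U^+\cap U^-)_{\rm red}$ to the Hilbert scheme is injective on the tangent space. Hence
$$\dim(U^+\cap U^-)\le\dim\Phi.$$
Conversely, all sheaves $\OO_X(b)\oplus\II_{C'}(a)$ with $C'$ a deformation of $C$ occur in $U^-$. So $\dim U^-\ge iz$ by Proposition \ref{known}(iii). By \eqref{Phi} it follows that $U^-\not\subset U^+$. Thus $U=U^+\cup U^-$ is a union of two proper closed subsets. Proposition \ref{Groth} and \eqref{excess} give $\dim\Phi\ge2z+w$, contrary to \eqref{Phi}.
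\end{proof}

\begin{proof}[Proof of Theorem \ref{thm break}]
By Lemmas \ref{numerical} and \ref{vertex}, at some point of $\bQ$ there is a non-zero morphism $\beta':B\to E^-(1)|_S$ vanishing along a curve. Every non-zero morphism from $B$ to this torsion-free sheaf is injective. So the pencil spanned by $\beta$ and $\beta'$ gives a flat family of subsheaves of $E^-(1)$. It joins $E$ to the preimage $E'$ of $\beta'(B)$. The quotient $E^-(1)/E'$ has a one-dimensional subsheaf, so $E'$ is not reflexive.

The limit in $N$ of this family at $\beta'$ is a $\mu$-stable reflexive sheaf with a non-zero morphism to $E'$. If $E'$ were $\mu$-semistable, this morphism would be an isomorphism. So $E'$ has a rank one subsheaf with first Chern class $\ge c_1+1$. Since $E'(-1)\subset E^-\subset E$, the sheaf $E$ has one with first Chern class $\ge c_1$. Therefore $c_1=-1$, and $E$ fits into a triple \eqref{serre}.

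By \eqref{chern} we have $(i-1)e-2n=c_3\ge0$, and $e=c_2>0$. So $\chi(\OO_Y(1-i))<0$ for all $Y\in\Hilb(e,n)$. Let $\mathcal H$ be the connected component of $\Hilb(e,n)$ containing the curve of $E$. By Lemma \ref{linear}, all non-split extensions \eqref{serre} with $Y\in\mathcal H$ lie in $N$, and so they are reflexive. It follows that
\begin{equation}\label{minimal}
H^1(\OO_{Y'}(1-i))=0\quad\text{for all }Y'\subsetneq Y,\ Y\in\mathcal H.
\end{equation}
Indeed, a non-split extension of $\II_{Y'}$ would restrict to a non-split and non-reflexive extension of $\II_Y$.

If $i\ge3$, no integral curve $Y'$ satisfies the vanishing \eqref{minimal}. So all $Y\in\mathcal H$ are integral. By Lemma \ref{curves break} they are lines, and $E$ is minimal.

Let $i=2$. Then $e\ge2$, since $H^1(\OO_Y(-1))\ne0$. By Lemma \ref{curves break} there is a non-integral $Y\in\mathcal H$. By \eqref{minimal}, it is a CM curve supported on lines. If $Y$ contains a conic, possibly reducible or double, then $Y$ is this conic by \eqref{minimal}, and $E$ is minimal.

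Otherwise $Y$ is a disjoint union of multiple lines. Let $J$ be the ideal of $Y_{\rm red}$ in $\OO_Y$. Let $J_m$ be the saturation of $J^m$; this is the filtration of \cite{BaF}. The bundle $J_1/J_2$ is a quotient of the conormal bundle, so its summands have degree $\ge-1$. A summand of degree $-1$ would define a conic in $Y$. So $J_1/J_2$ is nef. Its symmetric powers generically generate the bundles $J_m/J_{m+1}$, which are therefore nef as well. Hence $H^1(\OO_Y(-1))=0$, a contradiction.
\end{proof}

\section{Splitting off a line from a one-dimensional singularity}

We use 2-stability, that is, Gieseker stability with the constant term of the Hilbert polynomial ignored. A torsion-free sheaf of rank one is 2-stable. In rank two with $c_1=-1$, both 2-stability and 2-semistability mean $\mu$-stability. A rank two sheaf $E$ with $c_1=0$ is \emph{2-(semi)stable} if it is $\mu$-semistable and $2c_2(I)>(\ge)\,c_2(E)$ for all rank one subsheaves $I$ with $c_1(I)=0$. These conditions are not affected by changing $E$ at finitely many points. We call $E$ \emph{saturated} if $E^{\vee\vee}/E$ has no non-zero subsheaf of finite length.

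Throughout this section $N$ is a connected component of $M_X(v)$ consisting of 2-stable sheaves. We assume that one of the following holds:
\begin{itemize}
\item $v=\ch\II_Y$, where $Y\in\Hilb(e,n)$ and $n\ge e$;
\item $v$ has rank two and $c_3\le0$.
\end{itemize}

\begin{definition}
A torsion-free sheaf is \emph{attached} to $N$ if it has a subsheaf of finite colength lying in $N$. A \emph{presentation} is a triple $(F,Q,\varphi)$ such that:

(i) $F$ is torsion-free, $Q\ne0$ is pure of dimension one, and $\ch F-\ch Q=v$;

(ii) $\varphi:F\to Q$ is surjective outside a finite set;

(iii) $\ker\varphi$ is attached to $N$.
\end{definition}

By Lemma \ref{linear}(ii), if $E$ is attached to $N$, then all its subsheaves with Chern character $v$ lie in $N$. Consequently, among torsion-free sheaves with $\ch\in v+\mathbb Z_{\ge0}\pt$, being attached is not affected by changes at finitely many points.

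\begin{theorem}\label{thm line}
Suppose that $\dim E^{\vee\vee}/E=1$ for some $[E]\in N$. Then there is a presentation $(F,\OO_\ell(m),\varphi)$, where $\ell$ is a line and $m\ge0$.
\end{theorem}

We need Lemmas \ref{attach}--\ref{free}.

\begin{lemma}\label{attach}
Let $E_t$ be a flat family of torsion-free sheaves over an arc. If $E_0$ is attached to $N$, then so is $E_t$. If $E_t$ is attached and $E_0$ is 2-semistable, then $E_0$ is attached. The same holds for the kernels in a flat family of triples satisfying (i) and (ii).
\end{lemma}

\begin{proof}
Modifying the family at points where $E_0$ is locally free, we may assume that $\ch E_t=v$. The first statement is then the openness of stability. For the second, the limit in $N$ is 2-stable, so its non-zero morphism to $E_0$ is an isomorphism. For a family of triples, $\ker\varphi$ is flat with general fibre $\ker\varphi_t$, and its special fibre has finite colength in $\ker\varphi_0$.
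\end{proof}

In particular, in a connected family of such triples with 2-semistable kernels, either all members are presentations or none is.

\begin{lemma}\label{limit}
A flat family of presentations $(\FF,\QQ,\varphi)$ over a punctured arc has a flat limit which is a presentation.
\end{lemma}

\begin{proof}
Choose a family $\EE\subset\ker\varphi$ of sheaves from $N$, and extend it over $0$ so that $[E_0]\in N$. Over $T\smallsetminus0$ we have $\EE\subset\FF\subset\EE^{\vee\vee}$. Extend $\FF$ so that $\EE^{\vee\vee}/\FF$ is flat over $T$. Then $F_0\subset(\EE^{\vee\vee})_0$ is torsion-free. The morphism $E_0\to F_0$ is injective, so $\FF/\EE$ is flat.

Let $\QQ'$ be the quotient of $\FF/\EE$ by its maximal subsheaf of dimension $\le1$. It is pure of dimension two, and over $T\smallsetminus0$ it equals the image of $\varphi$. So $\QQ'$ and $\QQ$ glue to a sheaf defined outside a finite subset of $X\times0$. Add to this subset the finitely many points of $X\times0$ where $\QQ'$ has depth one, and take the direct image from the complement.

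The result is a coherent extension of $\QQ$, pure of dimension two and of depth two along $X\times0$. Hence it is flat and $Q_0$ is pure. The morphism $\varphi$ extends. Outside a finite set $\varphi_0$ is surjective with kernel $E_0$.
\end{proof}

A pure one-dimensional sheaf embeds with any given finite colength into another pure sheaf. We call this \emph{enlarging}. Under the hypothesis of Theorem \ref{thm line} we obtain a presentation as follows. Take $F=E^{\vee\vee}$, divide $F/E$ by its maximal subsheaf of finite length, and enlarge the result. The slope $\mu(Q)=\chi(Q)/\deg Q$ of this presentation satisfies
\begin{equation}\label{slope}
\mu(Q)\ge1+\tfrac12c_1.
\end{equation}
In rank one this is the condition $n\ge e$. In rank two it follows from \eqref{chern}, because $c_3(F)\ge0\ge c_3$ and $i\ge2$.

By Proposition \ref{known}(ii), both $\deg Q$ and $\chi(Q)$ are bounded above over all presentations. We maximize $\mu(Q)$, then minimize $k=\deg Q$, and then maximize $\dim\End F$. The presentations attaining these values are called \emph{optimal}. They satisfy \eqref{slope}.

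\begin{lemma}\label{optimal}
Let $(F,Q,\varphi)$ be optimal. Then $Q$ is stable. For every $Q'\subset Q$ of colength $\le1$ we have $\Ext^2(F,Q')=\Ext^3(F,Q')=0$.
\end{lemma}

\begin{proof}
Let $0\ne Q_1\subset Q$ have a non-zero pure quotient. Enlarging the target of $\varphi^{-1}(Q_1)\to Q_1$ gives a presentation of smaller degree and of slope $\ge\mu(Q_1)$. So $\mu(Q_1)<\mu(Q)$.

Next, let $F\subset F^+\subset F^{\vee\vee}$. Divide the push-out $(F^+\oplus Q)/F$ by its maximal subsheaf of finite length, and enlarge it. This gives
\begin{equation}\label{push}
\text{a presentation }(F^+,Q^+,\varphi^+)\text{ with }\ch Q^+=\ch Q+\ch(F^+/F).
\end{equation}
This construction applies to any presentation. For an optimal one it shows that $F$ is saturated and that all subsheaves of $F^{\vee\vee}/F$ have slope $\le\mu(Q)$. By the stability of $Q$, all pure quotients of $Q'(i)$ have slope $\ge\mu(Q)-1+i$. Hence
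$$\Ext^2(F,Q')^\vee=\Ext^1(Q'(i),F)=\Hom(Q'(i),F^{\vee\vee}/F)=0.$$
Finally, $\Ext^3(F,Q')^\vee=\Hom(Q'(i),F)=0$.
\end{proof}

Thus every direct summand $F_1$ of $F$ satisfies
\begin{equation}\label{hom}
\hom(F_1,Q')\ge\rk(F_1)\chi(Q')-c_1(F_1)k.
\end{equation}

We fix the sheaf $F$ of an optimal presentation, and from now on we suppose that $k\ge2$. Let $\ZZ$ be the set of all $Q$ for which there is a presentation $(F,Q,\varphi)$. All these presentations are optimal. So $\ZZ$ is a constructible set of stable points in the moduli scheme of one-dimensional semistable sheaves.

Put $\Lambda=\End F$. Evaluation at a general point embeds $\Lambda$ into the algebra of square matrices of size $\rk F$. Call $\varphi\in\Hom(F,Q)$ \emph{free} if the map $\Lambda\to\Hom(F,Q)$, $\alpha\mapsto\varphi\alpha$, is injective. The morphism of a presentation is free. Indeed, if $\varphi\alpha=0$, then $\alpha$ preserves the stable sheaf $\ker\varphi$, so $\alpha$ is a scalar, and hence $\alpha=0$.

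\begin{lemma}\label{closed}
The set $\ZZ$ is closed. If $Q\in\ZZ$ and $(F,Q,\varphi_t)$ is a family of presentations over a punctured arc, then the limit of the subspaces $\varphi_t\Lambda\subset\Hom(F,Q)$ equals $\psi\Lambda$ for some presentation $(F,Q,\psi)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{limit} to a family $(F,Q_t,\varphi_t)$, and let $(F_0,Q_0,\psi)$ be the limit. It has maximal slope and minimal degree. The sheaf $F_0$ lies in the closure of the orbit of $F$ in a Quot scheme. If $F_0\not\cong F$, then $\dim\End F_0>\dim\End F$, contrary to optimality. So $F_0\cong F$ and $Q_0\in\ZZ$.

The dimension of $\Hom(F,F_t)$ is constant, so the extended family $\FF$ is trivial. If $Q_t=Q$, then $Q_0\cong Q$ by stability, and the extended family $\QQ$ is trivial too. In these trivializations the extended morphism is $\varphi_tg_t$, where $g_t\in\Lambda^*$ for $t\ne0$. It tends to the free element $\psi$. Hence $\varphi_t\Lambda$ tends to $\psi\Lambda$.
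\end{proof}

\begin{lemma}\label{free}
Let $Q\in\ZZ$ and $W=\Hom(F,Q)$. One of the following holds.

(a) $\Lambda=\C$, and every non-zero element of $W$ defines a presentation.

(b) $F=I_1\oplus I_2$. For any subspaces $W_j\subset\Hom(I_j,Q)$ of dimension $\ge2$, some element of $W_1\oplus W_2$ defines a presentation.
\end{lemma}

\begin{proof}
Fix a presentation $\varphi\in W$. For $u\in W$, the element $\varphi_t=(1-t)u+t\varphi$ defines a presentation for general $t$, by Lemma \ref{attach}. By Lemma \ref{closed} there is a presentation $\psi$ with
\begin{equation}\label{lim}
u\in\lim_{t\to0}\varphi_t\Lambda=\psi\Lambda.
\end{equation}
If $u$ is free, then $u=\psi\alpha$ with $\alpha$ invertible. So \emph{every free element defines a presentation}. This settles the case $\Lambda=\C$.

If $\Lambda\ne\C$, then $\rk F=2$ and $c_1=0$. Suppose that $F$ is indecomposable. Then $\Lambda=\C[\varepsilon]$ with $\varepsilon^2=0$. By \eqref{slope} and \eqref{hom} we have $\dim W\ge4$. So there is $u$ with $u\varepsilon=0$ that is not proportional to $\varphi\varepsilon$. The limit \eqref{lim} is then spanned by $u$ and $\varphi\varepsilon$. It is killed by $\varepsilon$, although $\psi$ is free. This contradiction shows that $F=I_1\oplus I_2$.

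It remains to find a free element $(u_1,u_2)\in W_1\oplus W_2$. If there are no non-zero morphisms between $I_1$ and $I_2$, take any non-zero $u_1,u_2$. Otherwise we may assume that there is a non-zero $\iota:I_2\to I_1$. Then $(u_1,u_2)$ is free exactly when $u_1\iota$ and $u_2$ are linearly independent. So it suffices to show that $u_1\ne0$ implies $u_1\iota\ne0$. This is clear if $\iota$ is an isomorphism. If it is not, then $\Hom(I_1,I_2)=0$, and \eqref{lim} for $u=(u_1,0)$ shows that $u_1$ is proportional to $\psi|_{I_1}$. Since $\psi$ is free, $u_1\iota\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm line}]
By \eqref{slope} it suffices to refute the supposition $k\ge2$.

\emph{Step 1: $\ZZ$ is open.} Let $Q_t$ be a family over an arc with $Q_0\in\ZZ$. By semicontinuity, \eqref{hom} holds for $Q_t$. So for a summand $F_1$ of $F$, the morphisms $F_1\to Q_0$ that extend over the arc form a space of dimension $\ge\chi(F_1,Q_0)\ge2$. By Lemma \ref{free}, some morphism $F\to Q_0$ that extends over the arc defines a presentation. By Lemma \ref{attach}, $Q_t\in\ZZ$.

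\emph{Step 2: every $Q\in\ZZ$ has rank one on an integral curve.} Otherwise there is a subsheaf $0\ne Q_1\subset Q$ with a non-zero pure quotient.

First let $k=\chi(Q)=2$. Then $Q_1=\OO_\ell(-m)$ and $Q/Q_1=\OO_{\ell'}(m)$ with $m\ge1$. If $\ell\ne\ell'$, then $Q$ contains $\OO_{\ell'}(m-1)$. If $\ell=\ell'$, the multiplication $(\II_\ell/\II_\ell^2)(m)\to\OO_\ell(-m)$ vanishes, because $\II_\ell(1)$ is globally generated. Then $Q$ is a rank two bundle on $\ell$. In both cases $Q$ is not stable.

In all other cases, choose $Q'\subset Q$ of colength one with $Q_1\subset Q'$. By \eqref{slope} and \eqref{hom} we have $\Hom(F,Q')\ne0$. In case (b) of Lemma \ref{free} we have $\hom(I_j,Q')\ge\chi(Q)-1\ge2$. So there is a presentation $(F,Q,\varphi)$ with $\varphi(F)\subset Q'$. Enlarge $Q_1$ by one point to $Q_1^+$, and put $\widetilde Q=(Q'\oplus Q_1^+)/Q_1$. This sheaf is pure, and $(F,\widetilde Q,\varphi)$ is a presentation. So $\widetilde Q\in\ZZ$, and it has the subsheaf $Q_1^+$ with pure quotient. Repeating this, we increase $\chi(Q_1)$ indefinitely. This contradicts the stability of the sheaves in $\ZZ$.

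\emph{Step 3: the supports.} By Lemma \ref{linear}(ii), the rank one torsion-free sheaves with given $\chi$ on an integral curve $C$ form a connected family, since they all embed into $\OO_C(m)$ for $m\gg0$. The set $\ZZ$ is open and closed. So if $C$ supports a sheaf from $\ZZ$, it supports a line bundle from $\ZZ$.

Let $n_0$ be the minimum of $\chi(\OO_C)$ over these supports, and let $\Omega\subset\Hilb(k,n_0)$ be the set of supports attaining it. Line bundles deform with the curve, so $\Omega$ is open. A flat limit $Y$ of curves from $\Omega$ contains the support $C$ of a limit sheaf in $\ZZ$. This is an integral curve of degree $k$ with $\chi(\OO_C)\ge n_0$, so $Y=C$. Thus $\Omega$ is also closed. This contradicts Lemma \ref{curves break}.
\end{proof}

\section{Connectedness of moduli spaces of semistable sheaves of ranks one and two}

\subsection{Sheaves of rank one, and of rank two with $c_1=-1$}

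We begin with two consequences of sections 3 and 4, which are also used for $c_1=0$.

\begin{lemma}\label{bubble}
Let $N$ be as in section 4, of rank two. Either $N$ satisfies the hypothesis of Theorem \ref{thm line}, or $c_1=-1$, $c_2=e_0$ and the minimal sheaves are attached to $N$.
\end{lemma}

\begin{proof}
Take a sheaf attached to $N$ with the largest possible third Chern class. Let $N'$ be the connected component of its moduli scheme that contains it. By Lemma \ref{attach}, all sheaves of $N'$ are attached to $N$. By maximality they are saturated. If no sheaf of $N$ has one-dimensional singularities, they are therefore reflexive. A reflexive 2-stable sheaf of rank two is $\mu$-stable, so Theorem \ref{thm break} applies to $N'$.
\end{proof}

Let $F$ be torsion-free of rank $\le2$ with $c_1\in\{-1,0\}$. Then
\begin{equation}\label{line}
\Hom(F,\OO_\ell(c_1))\ne0\quad\text{for every line }\ell.
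\end{equation}
For a general line this holds because $F|_\ell$ is a bundle of degree $c_1$. For the others it follows by semicontinuity.

Put $v'=v+\ch\OO_\ell(c_1)$. In rank one, passing from $v$ to $v'$ replaces $(e,n)$ by $(e-1,n-1)$. In rank two it replaces $(c_2,c_3)$ by $(c_2-1,\,c_3+c_1+2-i)$. So the conditions $n\ge e$ and $c_3\le0$ are preserved.

\begin{lemma}\label{reduce}
Let $(F,\OO_\ell(m),\varphi)$ be a presentation with $m\ge0$. Suppose that all non-zero morphisms $F\to\OO_\ell(m)$ have 2-semistable kernels. Then there is a presentation $(F',\OO_\ell(c_1),\varphi')$, where $F'\subset F$ has finite colength and $\ch F'=v'$.
\end{lemma}

\begin{proof}
By Lemma \ref{attach} and \eqref{line}, we may assume that $\varphi$ factors through $\OO_\ell(c_1)\subset\OO_\ell(m)$. Take any $F'\subset F$ of colength $m-c_1$.
\end{proof}

\begin{theorem}\label{thm hilb}
The scheme $\Hilb(e,n)$ is connected for $n\ge e\ge0$.
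\end{theorem}

\begin{theorem}\label{thm odd}
The scheme $M_X(2;-1,c_2,c_3)$ is connected for $c_3\le0$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm hilb} and \ref{thm odd}]
We use induction on $c_2$. In rank one we have $c_2=e$, and the case $e=0$ is Lemma \ref{linear}(ii). In rank two the scheme is empty for $c_2\le0$.

Consider all triples $(F',\OO_\ell(c_1),\varphi')$ with $[F']\in M_X(v')$ and $\varphi'\ne0$. Their kernels are $\mu$-stable. They form a connected family, by the induction hypothesis, Proposition \ref{known}(iv), \eqref{line} and Lemma \ref{linear}. Let $N$ be a component of $M_X(v)$ that contains a sheaf with one-dimensional singularities. By Theorem \ref{thm line} and Lemma \ref{reduce}, one of these triples is a presentation for $N$. Hence all of them are. So there is at most one such component, and there is none if $M_X(v')$ is empty. In rank one this finishes the proof.

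In rank two, Lemma \ref{bubble} shows that there are no other components when $c_2\ne e_0$. In particular, by induction the scheme is empty for $c_2<e_0$. So for $c_2=e_0$ the scheme $M_X(v')$ is empty, and the minimal sheaves are attached to every component of $M_X(v)$. A sheaf is attached to at most one component, so $M_X(v)$ is connected.
\end{proof}

\subsection{Sheaves of rank two with $c_1=0$}

\begin{theorem}\label{thm even}
The scheme $M_X(2;0,c_2,c_3)$ is connected for $c_3\le0$.
\end{theorem}

Here an elementary transformation along a line may destroy semistability. The next two lemmas deal with the sheaves for which this can happen. We assume $c_1=0$ and $c_3\le0$ throughout.

\begin{lemma}\label{tie}
If $c_2=2p$, then at most one connected component of $M_X(v)$ contains a sheaf that is not 2-stable.
\end{lemma}

\begin{proof}
Let $N$ be such a component. It contains a semistable sheaf with an exact triple
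\begin{equation}\label{tie triple}
0\to\II_{Y_1}\to E\to\II_{Y_2}\to0,\qquad Y_j\in\Hilb(p,n_j),\quad n_1\ge n_2.
\end{equation}
By \eqref{chern}, the sum $n=n_1+n_2=ip-\frac12c_3$ is at least $2p$. Choose $E$ and the triple so that $n_2$ is maximal.

\emph{Claim.} Consider a family over an arc with general member in $N$. Suppose that its special member $E_0$ is an extension of the form \eqref{tie triple}, with Euler characteristics $(n-m,m)$ in place of $(n_1,n_2)$, where $m\le n/2$. Then $m\le n_2$. If $m=n_2<n/2$ and the extension does not split, then $E_0$ is semistable.

There is nothing to prove if $E_0$ is semistable. Otherwise the semistable limit maps to $E_0$ with an image $J$ of rank one. The Hilbert polynomial of $J$ is at least half that of $E_0$, and $J$ embeds into one of the two ideal sheaves. So $J=\II_Y$ with $\deg Y=p$ and $\chi(\OO_Y)\ge m$. By maximality $\chi(\OO_Y)\le n_2$, so $m\le n_2$. If $m=n_2<n/2$, then $J$ maps isomorphically onto the quotient, and the extension splits. The claim is proved.

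Suppose that $n_1>n_2$. Then \eqref{tie triple} does not split. For all $Y_j\in\Hilb(p,n_j)$ the groups $\Hom(\II_{Y_2},\II_{Y_1})$ and $\Ext^3(\II_{Y_2},\II_{Y_1})$ vanish. Hence
$$\ext^1(\II_{Y_2},\II_{Y_1})\ge n_1-n_2+ip-1.$$
This is positive unless $p=0$ and $n_1=n_2+1$. In that case $\ext^1=n_1-1$ for disjoint $Y_1,Y_2$, so $\ext^1\ge n_1-1$ always. Also $n_1\ge2$ there, since for $(n_1,n_2)=(1,0)$ the triple would split. So these groups $\Ext^1$ are never zero. By Lemma \ref{linear} and the claim, $N$ contains all non-split extensions over the connected component of $(Y_1,Y_2)$ in $\Hilb(p,n_1)\times\Hilb(p,n_2)$.

Suppose that $n_1\ge n_2+2$. Then $n_1>p$. By Theorem \ref{thm hilb} we may take for $Y_1$ a union of $p$ disjoint lines and $n_1-p$ isolated points, with one of the points, say $y$, outside $Y_2$. Then $E=\ker(E^+\to\OO_y)$. Here $E^+$ is locally free near $y$ and has the subsheaf $\II_{Y_1\smallsetminus y}$ with quotient $\II_{Y_2}$. Move the epimorphism $E^+\to\OO_y$ to the one that kills this subsheaf. The claim then gives $n_2+1\le n_2$, which is absurd.

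So $n_2=\lfloor n/2\rfloor\ge p$, and both Hilbert schemes are connected by Theorem \ref{thm hilb}. If $n$ is even, $N$ contains all sums $\II_{Y_1}\oplus\II_{Y_2}$. If $n$ is odd, it contains all non-split extensions \eqref{tie triple}. In both cases this determines $N$.
\end{proof}

For odd $c_2$ every semistable sheaf is 2-stable, so section 4 applies to all components.

\begin{lemma}\label{near tie}
If $c_2=2p+1$, then at most one connected component of $M_X(v)$ has a presentation $(F,\OO_\ell(m),\varphi)$ with $m\ge0$ and $F$ not 2-stable. Such a component contains a sheaf with a rank one subsheaf $I$ such that $c_1(I)=0$ and $c_2(I)=p+1$.
\end{lemma}

\begin{proof}
Let $N$ be such a component. By \eqref{push} we may assume that $F$ is saturated. Since $\ker\varphi$ is 2-stable and $F$ is not, there is an exact triple
$$0\to\II_C\to F\to\II_Y\to0,\qquad\deg C=\deg Y=p,\qquad\varphi_1:=\varphi|_{\II_C}\ne0,$$
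where $C$ is a CM curve or is empty. The subsheaf $\ker\varphi_1$ gives the last statement.

If $p=0$, then $F=\OO_X^{\oplus2}$, the number $m$ is determined by $v$, and $\varphi$ is a pair of independent sections of $\OO_\ell(m)$. All such triples have 2-stable kernels and form an irreducible family. So $N$ is unique. From now on let $p\ge1$.

\emph{Step 1: moving $Y$.} Fix the complex $K=[\II_C\xrightarrow{\varphi_1}\OO_\ell(m)]$, placed in degrees $0$ and $1$. For any $Y$ of degree $p$, the space $\Ext^1(\II_Y,K)$ classifies extensions $F$ as above together with an extension $\varphi$ of $\varphi_1$. Also $\Ext^{\le0}(\II_Y,K)=0$.

An element is non-zero exactly when $\ker\varphi$ is 2-stable. Indeed, the zero element has $\II_Y\subset\ker\varphi$. Conversely, a destabilizing subsheaf of $\ker\varphi$ embeds into $\II_Y$ with finite colength, so it splits the triple outside a finite set. The retraction to $\II_C$ extends to $X$, since $\II_C$ has depth $\ge2$. Then $F=\II_C\oplus\II_Y$ and $\varphi|_{\II_Y}=0$.

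Next, $\Ext^1(\II_Y,K)\ne0$. If the CM part of $Y$ differs from $C$, this space contains $\Hom(\II_Y,\OO_\ell(m))$, which is non-zero by \eqref{line}. For $Y=C$ it follows by semicontinuity, since $C$ moves by Proposition \ref{known}(iii). For $Y\supset C$, restrict a non-zero element from $\II_C$ to $\II_Y$; its kernel remains 2-stable.

By Lemmas \ref{linear} and \ref{attach}, we can now replace $Y$ by any point of its connected component in the Hilbert scheme. Every non-zero element of $\Ext^1(\II_Y,K)$ then gives a presentation.

\emph{Step 2: split presentations.} Define $n$ by $c_3=ic_2-2(n+1)$, so that $n\ge2p$. Let $C\ne C'$ be CM curves of degree $p$. For any line $\ell$ and any $m\ge0$, a morphism $\II_C\oplus\II_{C'}\to\OO_\ell(m)$ with both components non-zero has a 2-stable kernel. For fixed $m$ these morphisms form a connected family. Call the pair $\{C,C'\}$ \emph{admissible} if $\chi(\OO_C)+\chi(\OO_{C'})\le n$ and the kernels with $m=0$ are attached to $N$.

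By Lemma \ref{linear}(ii) and Proposition \ref{known}(iii), we can move $Y$ in Step 1 so that its CM part $C'$ differs from $C$. Then we choose a split extension $F$, and move both components of $\varphi$ so that they come from morphisms $\II_C\to\OO_\ell$ and $\II_{C'}\to\OO_\ell$. This shows that an admissible pair exists.

Let $\{C,C'\}$ be admissible with $n-\chi(\OO_C)\ge p$. By Theorem \ref{thm hilb} and Step 1, we may replace $C'$ by any union of $p$ disjoint lines other than $C$. Order the pair so that $\chi(\OO_C)\le n/2$; then this applies. Since $n-p\ge p$, we can next replace $C$ in the same way, and repeat. So every pair of distinct unions of $p$ disjoint lines is admissible. This determines $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm even}]
We show by induction on $c_2\ge0$ that every connected component $N$ is of the kind considered in Lemma \ref{tie} or Lemma \ref{near tie}, according to the parity of $c_2$. By these lemmas, this implies connectedness.

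Let $c_2=2p$, and suppose that all sheaves of $N$ are 2-stable. By Lemma \ref{bubble} and Theorem \ref{thm line} there is a presentation $(F,\OO_\ell(m),\varphi)$. Here $c_2(F)=2p-1$, so $p\ge1$. A rank one subsheaf of $F$ with $c_1=0$ has $c_2\ge p$, because $\ker\varphi$ is 2-stable. So $F$ is 2-stable. Conversely, if a sheaf with $c_2=2p-1$ is 2-stable, then any non-zero morphism from it to a line bundle on a line has a 2-semistable kernel.

The scheme $M_X(v')$ is connected by induction. By Lemmas \ref{reduce}, \ref{linear} and \ref{attach}, every triple $(F',\OO_\ell,\varphi')$ with $[F']\in M_X(v')$ and $\varphi'\ne0$ is a presentation. By the last statement of Lemma \ref{near tie}, we can choose $F'$ with a rank one subsheaf $I$ such that $c_1(I)=0$, $c_2(I)=p$ and $F'/I$ is torsion-free. By \eqref{line} we can choose $\varphi'$ vanishing on $I$. Then $\ker\varphi'$ is attached to $N$ and is not 2-stable, a contradiction.

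Let $c_2=2p+1$. Again there is a presentation $(F,\OO_\ell(m),\varphi)$ with $m\ge0$. If $F$ is not 2-stable, we are done. Suppose that it is. For a 2-stable sheaf with $c_2=2p$, all non-zero morphisms to line bundles on $\ell$ have 2-stable kernels. So Lemma \ref{reduce} gives a presentation $(F',\OO_\ell,\varphi')$ with $F'$ a 2-stable point of $M_X(v')$. By Lemmas \ref{linear} and \ref{attach}, we can move $F'$ within its connected component of the open set of 2-stable points.

By induction, the component of $M_X(v')$ containing $F'$ also contains a sheaf that is not 2-stable. So there is a family of presentations $(F_t,\OO_\ell,\varphi_t)$ over a punctured arc such that a semistable limit $F_0$ of $F_t$ is not 2-stable. Let $(F_*,\OO_\ell,\varphi_*)$ be the limit given by Lemma \ref{limit}. If $F_*$ were 2-stable, a non-zero morphism $F_*\to F_0$ would be an isomorphism. So $F_*$ is not 2-stable, as required.
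\end{proof}

\begin{remark}\label{index one}
Theorem 1 does not extend to Fano threefolds of index one. Let $X'$ be a smooth intersection of the quadric $\mathrm{Gr}(2,4)\subset\PP^5$ with a cubic. The two spinor bundles restrict to stable bundles on $X'$ with $(c_1,c_2,c_3)=(-1,3,0)$. By Bott's theorem and the restriction triple, they are rigid and not isomorphic (cf.\ \cite{BF}). So they are two isolated points of $M_{X'}(2;-1,3,0)$.
\end{remark}

\end{document}
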